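\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\bi}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathcal{H}^-}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\shu}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\begin{document}

\title[Characters of spin quiver Hecke algebras]
{Kazhdan--Lusztig characters of spin quiver Hecke algebras\\ for orthosymplectic Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
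\subjclass[2020]{Primary 17B37; Secondary 20C08}

\begin{abstract}
We classify the irreducible representations of the spin quiver Hecke algebras for $osp(1|2n)$ at every central character, and show that away from the origin they are governed by quiver Hecke algebras of type $A_{2n}$. Moving the central character to the origin, we obtain a Kazhdan--Lusztig formula for the ungraded character of every graded irreducible representation that admits an affinization. We prove that the limit of an irreducible module $V$ of type $A_{2n}$ with an even number of middle letters is real and irreducible if and only if $V\circ V$ and $V\circ V^\sigma$ are irreducible, where $\sigma$ is the diagram automorphism. Every real irreducible representation with an affinization arises in this way.
\end{abstract}

\maketitle

\section*{Introduction}

The quiver Hecke algebras of Khovanov and Lauda \cite{KL} and Rouquier \cite{Rou} categorify one half of a quantum group. For a symmetric Cartan matrix and the geometric choice of parameters, their irreducible characters in characteristic zero form the dual canonical basis \cite{VV}. In type $A$ these characters are alternating sums of Kazhdan--Lusztig polynomials of symmetric groups.

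Kang, Kashiwara and Tsuchioka \cite{KKT} introduced super versions of these algebras, and Hill and Wang \cite{HW} and Kang, Kashiwara and Oh \cite{KKO} proved the corresponding categorification theorems. The spin quiver Hecke algebras for $osp(1|2n)$ are of particular interest, since they describe the integral representations of affine Sergeev algebras in characteristic zero. Christodoulopoulou and Lee \cite{CL} constructed their graded irreducible representations as heads of standard modules. That construction does not give the characters, or even the dimensions. Leclerc \cite{Lec} had proposed that the answer should be a dual canonical basis of type $B$, but Tsuchioka found that canonical bases of this type lack the necessary positivity (see \cite{BD}). Characters are known for special families, such as the calibrated modules of \cite{HKS,Wan}. For ordinary quiver Hecke algebras of non-symmetric type, it was recently shown that cluster monomials are irreducible characters \cite{PB}.

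In this paper, we bring Kazhdan--Lusztig theory to the spin quiver Hecke algebras by varying the central character. We first show that, at a nonzero spectral parameter $z$, the algebra for $osp(1|2n)$ becomes the tensor product of a Clifford algebra and an ordinary quiver Hecke algebra of type $A_{2n}$ (Theorem \ref{thm-iso}). The two halves of the $A_{2n}$ diagram correspond to the eigenvalues $z$ and $-z$, and the edge joining them comes from the odd nilHecke relations. This leads to a classification of all irreducible representations, graded or not (Theorem \ref{thm-all}). Letting $z$ tend to $0$ attaches to each module $V$ of type $A_{2n}$ a \emph{limit} $\overline V$. We show that every irreducible representation that can be deformed away from the origin has a Kazhdan--Lusztig character (Theorem \ref{thm-def}). Our main result (Theorem \ref{thm-main}) determines exactly when $\overline V$ is real and irreducible, and when its product with another irreducible limit is irreducible. Both criteria are stated in type $A$, where they are the irreducibility questions studied by Lapid and M\'inguez \cite{LM} for $p$-adic general linear groups.

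Theorem \ref{thm-iso} is a super analogue of Webster's unfurling \cite{Web}. It is also close to the description in \cite{KKT} of the generic blocks of affine Sergeev algebras, and it is proved by the same kind of calculation with intertwiners. Affinizations were introduced by Kashiwara and Park \cite{KP}, and studied in the super setting by Endo \cite{En}. The passage from a scalar $R$-matrix to irreducibility is due to Kang, Kashiwara, Kim and Oh \cite{KKKO}. What we add is that the $R$-matrix at the origin can be controlled by its behavior on the curves $z=w$ and $z=-w$, where everything is of type $A$.

These results do not solve the whole character problem. We give no formula for irreducible representations that cannot be deformed, and we do not prove that every real irreducible representation has an affinization. Our formulas also forget the grading.

The paper is organized as follows. Section \ref{spin} recalls spin quiver Hecke algebras and their intertwiners. Section \ref{typeA} compares them with algebras of type $A_{2n}$, and Section \ref{central} treats arbitrary central characters. In the final section we study limits and prove the main theorem.

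\section{Spin quiver Hecke algebras}\label{spin}

\subsection{Generators and relations}
Let $\K$ be an algebraically closed field with $\operatorname{char}\K\ne2$. Put $I=\{1,\dots,n\}$, with parity $p(n)=1$ and $p(i)=0$ for $i<n$. For integers $i,j$, set
\[
Q_{ij}(u,v)=\begin{cases}0&\text{if } i=j,\\ (j-i)(u-v)&\text{if }|i-j|=1,\\ 1&\text{if }|i-j|>1.\end{cases}
\]
Let $\nu=\sum_i\nu_i\alpha_i$ with $\nu_i\in\mathbb Z_{\ge0}$. We write $d=\sum_i\nu_i$ for its height, $m=\nu_n$ for the number of odd letters, and $I^\nu$ for the set of words $\bi=(i_1,\dots,i_d)$ of weight $\nu$.

The superalgebra $\HH(\nu)$ is generated by orthogonal idempotents $e(\bi)$ $(\bi\in I^\nu)$ with sum $1$, and by elements $y_1,\dots,y_d,\tau_1,\dots,\tau_{d-1}$ such that $y_re(\bi)=e(\bi)y_r$ and $\tau_re(\bi)=e(s_r\bi)\tau_r$. Abbreviate $p_r=p(i_r)$. The parities of $y_re(\bi)$ and $\tau_re(\bi)$ are $p_r$ and $p_rp_{r+1}$. Define
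\[
x_r=\sum_{\bi}y_r^{1+p_r}e(\bi).
\]
The remaining relations hold after multiplication on the right by $e(\bi)$:
\begin{gather*}
y_ry_s=(-1)^{p_rp_s}y_sy_r\quad(r\ne s),\qquad
\tau_ry_s=(-1)^{p_rp_{r+1}p_s}y_s\tau_r\quad(s\ne r,r+1),\\
\tau_r\tau_s=(-1)^{p_rp_{r+1}p_sp_{s+1}}\tau_s\tau_r\quad(|r-s|>1),\qquad
\tau_r^2=Q_{i_ri_{r+1}}(x_r,x_{r+1}),\\
\tau_ry_{r+1}-(-1)^{p_rp_{r+1}}y_r\tau_r=y_{r+1}\tau_r-(-1)^{p_rp_{r+1}}\tau_ry_r=\delta_{i_r,i_{r+1}},\\
\tau_{r+1}\tau_r\tau_{r+1}-\tau_r\tau_{r+1}\tau_r=
\begin{cases}(i_{r+1}-i_r)(y_{r+2}-y_r)^{p_r}&\text{if }i_r=i_{r+2}=i_{r+1}\pm1,\\0&\text{otherwise.}\end{cases}
\end{gather*}
Our signs follow \cite{KKT}. By the basis theorem \cite{KKT,HW}, the elements $y_1^{k_1}\cdots y_d^{k_d}\tau_we(\bi)$ form a basis of $\HH(\nu)$, where $\tau_w$ is defined using a fixed reduced expression of $w\in S_d$.

The $x_r$ are even and commute with all the $y_s$. For $f\in\K[x_1,\dots,x_d]$, the relations give
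\begin{equation}\label{eq-leib}
(\tau_rf-s_r(f)\tau_r)e(\bi)=\delta_{i_r,i_{r+1}}\,(y_{r+1}-y_r)^{p_r}\,\frac{f-s_r(f)}{x_{r+1}-x_r}\,e(\bi).
\end{equation}
Hence $Z=\K[x_1,\dots,x_d]^{S_d}$ is central. The algebra $\HH(\nu)$ is free of rank $2^md!$ over its commutative subalgebra $P=\bigoplus_\bi\K[x_1,\dots,x_d]e(\bi)$. In particular, it is finite over $Z$, and its irreducible representations are finite dimensional.

\subsection{Module categories and characters}
Modules over $\HH(\nu)$ are always supermodules. They need not be $\mathbb Z$-graded, and we do not distinguish a module from its parity shift. When the coefficients form a field, modules are finite dimensional. The induction product is
\begin{equation}\label{eq-ind}
M\circ N=\operatorname{Ind}(M\boxtimes N)=\bigoplus_w\tau_w(M\boxtimes N),
\end{equation}
where $w$ runs over the minimal coset representatives. The character of $M$ is $\ch M=\sum_\bi(\dim e(\bi)M)\,\bi$. Then $\ch(M\circ N)=\ch M\shu\ch N$, where $\shu$ is the ordinary shuffle product. An irreducible module $L$ is \emph{real} if $L\circ L$ is irreducible.

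Call a module \emph{nilpotent} if the $x_r$ act nilpotently. The irreducible nilpotent modules are the graded irreducible modules with the $\mathbb Z$-grading forgotten. We use the following description of them.

\begin{Thm}[\cite{CL,HW,KKO}]\label{thm-CL}
The irreducible nilpotent $\HH(\nu)$-modules are the modules $L(\bi)$ indexed by the dominant words of weight $\nu$. The lexicographically largest word in $\ch L(\bi)$ is $\bi$, and $L(\bi)$ remains irreducible when its parity decomposition is forgotten.
\end{Thm}

In particular, the characters $\ch L(\bi)$ are linearly independent.

\subsection{Intertwiners}
Define $\varphi_r\in\HH(\nu)$ by
\[
\varphi_re(\bi)=\begin{cases}\tau_re(\bi)&\text{if }i_r\ne i_{r+1},\\
\big((x_r-x_{r+1})\tau_r+(y_{r+1}-y_r)^{p_r}\big)e(\bi)&\text{if }i_r=i_{r+1}.\end{cases}
\]

\begin{Lem}\label{lem-phi}
We have $\varphi_re(\bi)=e(s_r\bi)\varphi_r$, and the following hold after multiplication on the right by $e(\bi)$.
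\begin{enumerate}
\item $\varphi_ry_s=(-1)^{p_rp_{r+1}p_s}y_{s_r(s)}\varphi_r$ for all $s$.
\item $\varphi_r^2$ equals $Q_{i_ri_{r+1}}(x_r,x_{r+1})$ if $i_r\ne i_{r+1}$, equals $1$ if $i_r=i_{r+1}<n$, and equals $x_r+x_{r+1}$ if $i_r=i_{r+1}=n$.
\item $\varphi_r\varphi_s=(-1)^{p_rp_{r+1}p_sp_{s+1}}\varphi_s\varphi_r$ if $|r-s|>1$, and $\varphi_r\varphi_{r+1}\varphi_r=\varphi_{r+1}\varphi_r\varphi_{r+1}$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1) and (2) we treat the case $i_r=i_{r+1}=n$. The case of equal even letters is the same calculation without signs, and the case of distinct letters is immediate. Take $r=1$ and drop it from the notation. Then
\[
\varphi y_2=(x_1-x_2)(1-y_1\tau)+x_2-y_1y_2=-y_1\varphi,
\]
and likewise $\varphi y_1=-y_2\varphi$. For $s>2$, assertion (1) is clear. Since $\tau^2=0$, we have $\varphi\tau=(y_2-y_1)\tau$, and so
\[
\varphi^2=(x_2-x_1)\varphi\tau+(y_2-y_1)\varphi=(y_2-y_1)^2=x_1+x_2 .
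\]

The first relation in (3) is clear. Let $X$ be the difference of the two sides of the second, and let $w=s_rs_{r+1}s_r$. The coefficient of $\tau_w$ on either side is the product of the $x_s-x_t$ with $r\le s<t\le r+2$ whose strands end with equal letters. Thus $X=\sum_{\ell(v)<3}h_v\tau_ve(\bi)$, with $h_v$ polynomials in the $y_s$. By (1), $Xf=w(f)X$ for all $f\in\K[x_1,\dots,x_d]$. If $v$ has maximal length with $h_v\ne0$, this forces $v(f)=w(f)$ for all $f$, which is impossible. Hence $X=0$.
\end{proof}

\section{Quiver Hecke algebras of type $A_{2n}$}\label{typeA}

\subsection{Irreducible characters}
Let $\widetilde I=\{1,\dots,2n\}$, with all letters even. For a weight $\beta$ of $\widetilde I$, the relations of Section \ref{spin} define the ordinary quiver Hecke algebra $R(\beta)$ of type $A_{2n}$. We denote its generators by $e(\ba),\xi_r,\psi_r$ and its intertwiners by $\phi_r$. All $R(\beta)$-modules will be finite dimensional, with the $\xi_r$ acting nilpotently. The irreducible ones are determined by their characters \cite{KL}.

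For $a\in\widetilde I$, put
\[
\sigma(a)=2n+1-a,\qquad \pi(a)=\min(a,\sigma(a))\in I,\qquad
\epsilon(a)=\begin{cases}1&\text{if }a\le n,\\-1&\text{if }a>n.\end{cases}
\]
We extend $\sigma$ and $\pi$ to words, weights and characters. The formulas $e(\ba)\mapsto e(\sigma\ba)$, $\xi_r\mapsto-\xi_r$, $\psi_r\mapsto-\psi_r$ define an isomorphism $R(\sigma\beta)\to R(\beta)$, and we write $V^\sigma$ for the resulting twist of an $R(\beta)$-module $V$. Let $m(V)$ be the total multiplicity of the middle letters $n$ and $n+1$ in $\beta$.

Let $[a,b]$ be the word $(a,a+1,\dots,b)$. It is the empty word if $b=a-1$, and is interpreted as $0$ if $b<a-1$. Through the isomorphism of \cite{BK,Rou}, the character formula for affine Hecke algebras takes the following form; see \cite{AS,Suz,LM}.

\begin{Thm}\label{thm-KL}
Assume that $\operatorname{char}\K=0$. Take $a_1\le\dots\le a_k$ and $b_1\ge\dots\ge b_k$ in $\widetilde I$. Let $w\in S_k$ satisfy $a_{w(s)}\le b_s$ for all $s$, and have minimal length among the permutations giving the same multiset of pairs $(a_{w(s)},b_s)$. Then there is an irreducible module $V$ with
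\begin{equation}\label{eq-KL}
\ch V=\sum_{v\le w}(-1)^{\ell(w)-\ell(v)}P_{v,w}(1)\,[a_{v(1)},b_1]\shu\cdots\shu[a_{v(k)},b_k],
\end{equation}
where $P_{v,w}$ is the Kazhdan--Lusztig polynomial. Every irreducible module is of this form.
\end{Thm}

\subsection{Completion at a nonzero parameter}\label{sub-compl}
Let $F\supseteq\K$ be a field and let $z$ be a nonzero square in $F$. Fix square roots of $2$, $z$ and $-z$. Extend scalars to $F$, and complete $\HH(\nu)$ and $P$ at the ideal of $Z$ generated by the elementary symmetric polynomials in the $x_r^2-z^2$. Denote the completions by $\hH$ and $\widehat P$. The finite dimensional $\hH$-modules are the $\HH(\nu)$-modules over $F$ on which every $x_r^2-z^2$ is nilpotent.

By the Chinese remainder theorem,
\[
\widehat P=\bigoplus_{\pi(\ba)\in I^\nu}F[[\xi_1,\dots,\xi_d]]\,e(\ba),\qquad
x_re(\ba)=\epsilon(a_r)(z+\xi_r)e(\ba),
\]
where $e(\bi)=\sum_{\pi(\ba)=\bi}e(\ba)$. We identify $\widehat P$ with the corresponding subalgebra of
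\[
\widehat R=\bigoplus_{\pi(\beta)=\nu}\widehat R(\beta),
\]
where $\widehat R(\beta)$ is the completion of $F\otimes R(\beta)$ with respect to its grading. Let $C_m$ be the Clifford superalgebra with odd anticommuting generators $c_1,\dots,c_m$ of square $1$.

\begin{Thm}\label{thm-iso}
There is an isomorphism of superalgebras $\widehat R\otimes C_m\cong\hH$ which is the identity on $\widehat P$. These isomorphisms are compatible with the embeddings that define the induction product.
\end{Thm}

\begin{proof}
The binomial series gives a square root $\sqrt{x_r}\in\widehat P^\times$, whose constant term on $e(\ba)$ is the chosen root of $\epsilon(a_r)z$. Put
\[
c_ke(\bi)=\frac{y_r}{\sqrt{x_r}}\,e(\bi),
\]
where $r$ is the position of the $k$th letter $n$ in $\bi$. These elements satisfy the relations of $C_m$, and the subalgebra generated by $\widehat P$ and the $y_r$ is $\widehat P\otimes C_m$. The elements $\gamma_k=(c_k-c_{k+1})/\sqrt2$ satisfy
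\begin{equation}\label{eq-gamma}
\gamma_k^2=1,\qquad\gamma_kc_l=-c_{s_k(l)}\gamma_k,\qquad
\gamma_k\gamma_{k+1}\gamma_k=\gamma_{k+1}\gamma_k\gamma_{k+1},
\end{equation}
and $\gamma_k\gamma_l=-\gamma_l\gamma_k$ for $|k-l|>1$.

First, we remove the Clifford part of the intertwiners. Define $\theta_re(\bi)=\gamma_k\varphi_re(\bi)$ if the $k$th and $(k+1)$st letters $n$ of $\bi$ are in positions $r$ and $r+1$, and $\theta_re(\bi)=\varphi_re(\bi)$ if $(i_r,i_{r+1})\ne(n,n)$. By Lemma \ref{lem-phi}(1) and \eqref{eq-gamma}, the element $\theta_r$ is even, commutes with $C_m$, and satisfies $\theta_rf=s_r(f)\theta_r$ for $f\in\widehat P$. On each $e(\bi)$, a monomial in the $\varphi_r$ is therefore the same monomial in the $\theta_r$, multiplied by the monomial in the $\gamma_k$ that records the crossings of odd strands. Comparing Lemma \ref{lem-phi} with the relations of the $\gamma_k$, we find that $\theta_r^2=\varphi_r^2$ and that the $\theta_r$ satisfy the braid relations without signs.

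Write $\theta_r^2e(\ba)=q_{ab}(\xi_r,\xi_{r+1})e(\ba)$, where $a=a_r$ and $b=a_{r+1}$. Lemma \ref{lem-phi}(2) shows that
\[
q_{ab}=Q_{ab}\ \text{ if }|a-b|=1,\qquad q_{ab}\text{ is a unit otherwise}.
\]
For $(a,b)=(n,n+1)$, the first assertion is the identity $(x_r+x_{r+1})e(\ba)=(\xi_r-\xi_{r+1})e(\ba)$.

Next, we normalize. Put $g_{ab}=q_{ab}^{-1}$ if $a<b-1$. If $a=b\in\{n,n+1\}$, put $g_{aa}=-1/\sqrt{x_r+x_{r+1}}$, taking the root that equals $\sqrt2\sqrt{x_r}$ when $\xi_r=\xi_{r+1}$. In all other cases put $g_{ab}=1$. Define
\[
\phi'_re(\ba)=\theta_r\,g_{a_ra_{r+1}}(\xi_r,\xi_{r+1})e(\ba).
\]
The braid relations still hold, since each side acquires one factor for each pair of crossing strands. Moreover, $(\phi'_r)^2e(\ba)$ equals $Q_{ab}(\xi_r,\xi_{r+1})e(\ba)$ if $a\ne b$, and $e(\ba)$ if $a=b$.

Now invert the element
\[
D=\sum_\ba\ \prod_{r\ne s,\ a_r=a_s}(\xi_r-\xi_s)\,e(\ba),
\]
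which is central and is not a zero divisor in $\widehat R$ or $\hH$. The algebra $\widehat R[D^{-1}]$ has basis $\{\phi_w\}_{w\in S_d}$ over $\widehat P[D^{-1}]$. It is thus defined by the quadratic and braid relations of the $\phi_r$, together with $\phi_rf=s_r(f)\phi_r$. Consequently $\phi_r\mapsto\phi'_r$ gives a homomorphism
\[
\iota:\widehat R\otimes C_m\longrightarrow\hH[D^{-1}].
\]

We claim that $\iota(\psi_r)=u_r\tau_r+h_r$ with $u_r,h_r\in\widehat P\otimes C_m$ and $u_r$ invertible. By \eqref{eq-leib}, $\tau_re(\ba)\equiv e(s_r\ba)\tau_r$ modulo $\widehat P\otimes C_m$, so we may check this on each $e(\ba)$. If $a\ne b$, then $\iota(\psi_r)e(\ba)=\phi'_re(\ba)$, and the claim holds because $x_r-x_{r+1}$ is a unit there when $\pi(a)=\pi(b)$. If $a=b$, then
\[
\iota(\psi_r)e(\ba)=(\xi_r-\xi_{r+1})^{-1}(\phi'_r-1)e(\ba).
\]
For $\pi(a)<n$ this is $\epsilon(a)\tau_re(\ba)$. For $\pi(a)=n$ it is
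\[
\left(\epsilon(a)g_{aa}\gamma_k\tau_r+\frac{g_{aa}\gamma_k(y_{r+1}-y_r)-1}{\xi_r-\xi_{r+1}}\right)e(\ba).
\]
When $\xi_r=\xi_{r+1}$ we have $\gamma_k(y_{r+1}-y_r)=-\sqrt2\sqrt{x_r}$, so the numerator vanishes and the fraction lies in $\widehat P\otimes C_m$. This proves the claim.

It follows that the image of $\iota$ is exactly $\hH$. Both $\widehat R\otimes C_m$ and $\hH$ are free of rank $2^md!$ over $\widehat P$, so $\iota$ is an isomorphism. The formula for each generator involves only the strands on which that generator is supported, and this gives the compatibility with induction.
\end{proof}

\subsection{Intertwiners between induced modules}
Let $\nu,\nu'$ have heights $d,d'$ and \emph{even} numbers $m,m'$ of odd letters. Let $\omega\in S_{d+d'}$ move the last $d$ strands to the left of the first $d'$, preserving the order within each group. Define $\varphi_\omega$ using the reduced expression that moves these $d$ strands one at a time.

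\begin{Lem}\label{lem-R}
Let $M$ and $N$ be modules of weights $\nu$ and $\nu'$, with coefficients in a commutative $\K$-algebra. The formula
\[
a\otimes b\longmapsto(-1)^{p(a)p(b)}\varphi_\omega(b\otimes a)
\]
defines an even homomorphism $\Phi_{M,N}:M\circ N\to N\circ M$, natural in $M$ and $N$. For a third such module $N'$, we have
\[
\Phi_{M,N\circ N'}=\pm(N\circ\Phi_{M,N'})(\Phi_{M,N}\circ N').
\]
\end{Lem}

\begin{proof}
The first assertion amounts to the identities
\[
\varphi_\omega(1\otimes h)=(h\otimes1)\varphi_\omega,\qquad
\varphi_\omega(h'\otimes1)=(1\otimes h')\varphi_\omega
\]
for $h\in\HH(\nu)$ and $h'\in\HH(\nu')$. We check them in the completion at $z=1$, with $D$ inverted. On words of weight $(\nu',\nu)$ we have $\varphi_\omega=\gamma\,\theta_\omega$. Here $\gamma$ is the product of $mm'$ elements $\gamma_k$ that moves $m$ odd strands, one at a time, past the other $m'$; it does not depend on the word. As $mm'$ is even, conjugation by $\gamma$ interchanges the two groups of Clifford generators without signs. The element $\theta_\omega$ intertwines the power series, the idempotents and the $\theta_r$ of the two groups. These elements generate the localized algebras, so the identities follow.

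The two sides of the last formula involve the same element $\theta_w$. Their Clifford factors correspond to two reduced expressions of one permutation, both independent of the word, and so agree up to an overall sign.
\end{proof}

\section{Arbitrary central characters}\label{central}

Let $U_m$ be the irreducible $C_m$-module, which has dimension $2^{\lceil m/2\rceil}$. For an $R(\beta)$-module $V$ with $m(V)=m$, and for $F$ and $z$ as in \S\ref{sub-compl}, Theorem \ref{thm-iso} makes
\[
V(z)=F\otimes V\otimes U_m
\]
into an $\HH(\pi\beta)$-module over $F$. It is absolutely irreducible if $V$ is irreducible, and
\begin{equation}\label{eq-chVz}
\ch V(z)=2^{\lceil m/2\rceil}\,\pi(\ch V).
\end{equation}
If $V$ and $W$ are irreducible and $m(V),m(W)$ are even, then
\begin{equation}\label{eq-prod}
V(z)\circ W(z)\cong(V\circ W)(z),\qquad V(z)\circ W(-z)\cong(V\circ W^\sigma)(z).
\end{equation}
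The first isomorphism is the compatibility in Theorem \ref{thm-iso}. For the second, note that replacing $z$ by $-z$ replaces $e(\ba)$ by $e(\sigma\ba)$. Since irreducible $R(\beta)$-modules are determined by their characters, $W(-z)\cong W^\sigma(z)$. For the same reason, the isomorphism class of $W(z)$ does not depend on the chosen square roots.

Now let $F$ be algebraically closed, and let $M$ be an $\HH(\nu)$-module over $F$. For $\bt\in F^d$, let $M[\bt]$ be the simultaneous generalized eigenspace of $x_1^2,\dots,x_d^2$.

\begin{Lem}\label{lem-sep}\hfill
\begin{enumerate}
\item If $t_r=t_{r+1}$, then $\tau_r$ preserves $M[\bt]$. If $t_r\ne t_{r+1}$, then $\varphi_r:M[\bt]\to M[s_r\bt]$ is bijective.
\item In Lemma \ref{lem-R}, suppose that the coefficients are in $F$, and that no eigenvalue of an $x_r^2$ on $M$ is an eigenvalue of an $x_s^2$ on $N$. Then $\Phi_{M,N}$ is bijective.
\end{enumerate}
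\end{Lem}

\begin{proof}
By \eqref{eq-leib}, $\tau_r$ commutes with the $s_r$-invariant polynomials, which gives the first assertion. If $t_r\ne t_{r+1}$, both $x_r-x_{r+1}$ and $x_r+x_{r+1}$ are invertible on $M[\bt]$ and $M[s_r\bt]$. Hence $\varphi_r^2$ is invertible there by Lemma \ref{lem-phi}(2), and (1) follows.

In (2), applying the factors of $\varphi_\omega$ in reverse order to $\varphi_\omega(N\boxtimes M)$ recovers $N\boxtimes M$, for the same reason. Thus $\Phi_{M,N}$ is surjective, and the dimensions agree.
\end{proof}

Choose a set $\Omega$ of representatives for $F^\times/\{\pm1\}$, with a total order.

\begin{Thm}\label{thm-all}
The irreducible $\HH(\nu)$-modules over $F$ are in bijection with the data $(\bi;z_1,V_1;\dots;z_k,V_k)$, where $k\ge0$, $\bi$ is a possibly empty dominant word, $z_1<\dots<z_k$ lie in $\Omega$, and $V_j$ is an irreducible $R(\beta_j)$-module with $\beta_j\ne0$, subject to $|\bi|+\sum_j\pi\beta_j=\nu$. The corresponding character is
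\[
2^{\lceil m'/2\rceil}\ \ch L(\bi)\shu\pi(\ch V_1)\shu\cdots\shu\pi(\ch V_k),\qquad m'=\sum_jm(V_j).
\]
The $x_r$ all act invertibly if and only if $\bi$ is empty.
\end{Thm}

\begin{proof}
Since $Z$ is central, the module category is a direct sum indexed by the $S_d$-orbits of sequences $\bt$. Represent an orbit by
\[
\bt=(0,\dots,0,z_1^2,\dots,z_1^2,\dots,z_k^2,\dots,z_k^2),
\]
with groups of sizes $d_0,\dots,d_k$. Let $M$ belong to this summand. By Lemma \ref{lem-sep}(1), $M[\bt]$ is a module over the direct sum of the algebras $\HH(\mu_0)\otimes\cdots\otimes\HH(\mu_k)$, where $\sum\mu_j=\nu$ and $\mu_j$ has height $d_j$. The same lemma shows that $M[\bt]$ generates $M$ and that
\[
\dim M=\frac{d!}{d_0!\cdots d_k!}\dim M[\bt].
\]
Thus $M\cong\operatorname{Ind}M[\bt]$. Conversely, if $N$ is a module over such a tensor product with $N=N[\bt]$, then $N\subseteq(\operatorname{Ind}N)[\bt]$, and the dimension formula gives equality. So $M\mapsto M[\bt]$ is an equivalence of categories.

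By Theorem \ref{thm-iso}, the last $k$ tensor factors may be replaced by completed algebras of type $A_{2n}$ and a single Clifford algebra $C_{m'}$. By Theorem \ref{thm-CL}, the irreducible modules are then $L(\bi)\boxtimes V_1\boxtimes\cdots\boxtimes V_k\boxtimes U_{m'}$. Inducing them proves the theorem.
\end{proof}

\section{Limit representations}\label{limit}

In this section, we let the spectral parameter tend to zero and return to the irreducible representations $L(\bi)$.

\subsection{Limits and deformations}
Let $V$ be an $R(\beta)$-module, and consider $V(u^2)$ over $\K((u))$. The $x_r$ have eigenvalues $\pm u^2$, and $\HH(\pi\beta)$ is a finitely generated right $P$-module. Hence a homogeneous basis generates a $\K[[u]]$-lattice $\Lambda\subset V(u^2)$ stable under $\HH(\pi\beta)$. We call
\[
\overline V=\Lambda/u\Lambda
\]
a \emph{limit} of $V$. It is a nilpotent module, and by \eqref{eq-chVz},
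\begin{equation}\label{eq-chlim}
\ch\overline V=2^{\lceil m(V)/2\rceil}\,\pi(\ch V).
\end{equation}
By Theorem \ref{thm-CL}, its composition factors do not depend on $\Lambda$.

\begin{Lem}\label{lem-even}
If $\overline V$ is irreducible, then $V$ is irreducible and $m(V)$ is even.
\end{Lem}

\begin{proof}
By \eqref{eq-chlim}, $\ch\overline V$ is the sum of the characters of the limits of the composition factors of $V$. This gives the first assertion. If $m=m(V)$ is odd, a multiple $J$ of $c_1\cdots c_m$ is an odd central element with $J^2=1$. Replacing $\Lambda$ by $\Lambda+J\Lambda$, we obtain a limit whose underlying module has a non-scalar endomorphism. Such a module is not irreducible, by Theorem \ref{thm-CL}.
\end{proof}

\begin{Def}
Let $L=L(\bi)$. Consider a nonzero module $\widehat L$ with coefficients in $\K[[u]]$, where $u$ is even, which is free of finite rank over $\K[[u]]$ and on which every $x_r$ acts injectively.
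\begin{enumerate}
\item We call $L$ \emph{deformable} if, for some such $\widehat L$, every composition factor of $\widehat L/u\widehat L$ is isomorphic to $L$.
\item We call $\widehat L$ an \emph{affinization} of $L$ if $\widehat L/u\widehat L\cong L$.
\end{enumerate}
\end{Def}

The second notion is the completed form of that in \cite{KP}. The first also allows an odd deformation parameter, such as $y_1$ for the one-letter module $L(n)$; one takes $u$ to be its square.

\begin{Thm}\label{thm-def}
Let $L=L(\bi)$.
\begin{enumerate}
\item $L$ is deformable if and only if $\ch L$ is a scalar multiple of $\pi(\ch V)$ for some irreducible module $V$ of type $A_{2n}$.
\item $L$ has an affinization if and only if $L\cong\overline V$ for some such $V$.
\end{enumerate}
\end{Thm}

\begin{proof}
In both parts, sufficiency follows by taking $\widehat L=\Lambda$.

Conversely, extend the scalars of $\widehat L$ to an algebraic closure of $\K((u))$. The $x_r$ become invertible. By Theorem \ref{thm-all}, each composition factor has character $2^{\lceil m/2\rceil}\pi(\ch(V_1\circ\cdots\circ V_k))$ for suitable $V_j$. Decomposing these products and using \eqref{eq-chlim}, we obtain
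\[
\ch(\widehat L/u\widehat L)=\sum_Vn_V\ch\overline V
\]
with $V$ irreducible and $n_V\in\mathbb Z_{\ge0}$. If the left side is a multiple of $\ch L$, then so is $\ch\overline V$ whenever $n_V>0$, by linear independence of the irreducible characters. If the left side equals $\ch L$, then $\overline V\cong L$ for such a $V$.
\end{proof}

The scalar in (1) is determined by the multiplicity of the highest weight $\bi$, which is computed in \cite{CL}.

\subsection{$R$-matrices in two parameters}
Let $A=\K[[u,v]]$. For a lattice $\Lambda$ as above, let $\Lambda_u$ and $\Lambda_v$ be its extensions to $A$ in which the parameter is sent to $u$ and to $v$, respectively.

\begin{Prop}\label{prop-R}
Let $V,W$ be irreducible, with $m(V)$ and $m(W)$ even, and let $\Lambda,\Lambda'$ be lattices defining their limits. Assume that $V\circ W$ and $V\circ W^\sigma$ are irreducible. Then
\[
\Phi_{\Lambda_u,\Lambda'_v}=f\rho,
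\]
where $f\in A$ is divisible by neither $u$ nor $v$, and $\rho:\Lambda_u\circ\Lambda'_v\to\Lambda'_v\circ\Lambda_u$ is an isomorphism. If $W=V$ and $\Lambda'=\Lambda$, then the specialization of $\rho$ at $u=v=0$ is a nonzero scalar.
\end{Prop}

\begin{proof}
The source and target of $\Phi=\Phi_{\Lambda_u,\Lambda'_v}$ are free $A$-modules of the same rank. For a prime $\mathfrak p$ of height one, let $F_{\mathfrak p}$ be an algebraic closure of the fraction field of $A/\mathfrak p$.

If $\mathfrak p=(u)$ or $(v)$, the $x_r$ are nilpotent on one factor and invertible on the other. Thus $\Phi$ is bijective over $F_{\mathfrak p}$ by Lemma \ref{lem-sep}(2). Let $f$ be a greatest common divisor of the matrix entries of $\Phi$ in the factorial ring $A$, and put $\rho=\Phi/f$. Then neither $u$ nor $v$ divides $f$ or $\det\rho$.

Let $\mathfrak p$ be any other prime of height one. The map $\rho$ is nonzero modulo $\mathfrak p$, and its source over $F_{\mathfrak p}$ is $V(u^2)\circ W(v^2)$. If $u^2\ne\pm v^2$ in $F_{\mathfrak p}$, this module is irreducible by the proof of Theorem \ref{thm-all}. If $u^2=\pm v^2$, it is irreducible by \eqref{eq-prod} and our assumption. In either case $\rho$ is bijective over $F_{\mathfrak p}$. Therefore $\det\rho$ lies in no prime of height one, and so is a unit.

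For the last assertion, first set $v=u$. Then $\rho$ becomes an even automorphism of $\Lambda\circ\Lambda$. This is a lattice in the absolutely irreducible module $(V\circ V)(u^2)$, so $\rho$ is multiplication by a unit of $\K[[u]]$. Now set $u=0$.
\end{proof}

\subsection{Real irreducible representations}
We can now prove our main result.

\begin{Thm}\label{thm-main}\hfill
\begin{enumerate}
\item Let $V$ be an irreducible module of type $A_{2n}$ with $m(V)$ even. Then $\overline V$ is a real irreducible representation if and only if $V\circ V$ and $V\circ V^\sigma$ are irreducible.
\item The representations obtained in {\rm(1)} are exactly the real irreducible representations $L(\bi)$ that have an affinization.
\item Let $\overline V$ be real and irreducible, and let $\overline W$ be any irreducible limit. Then $\overline V\circ\overline W$ is irreducible if and only if $V\circ W$ and $V\circ W^\sigma$ are irreducible.
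\item Assume that $\operatorname{char}\K=0$. If $L(\bi)$ has an affinization, and $m$ is the number of letters $n$ in $\bi$, then for suitable data as in Theorem \ref{thm-KL},
\[
\ch L(\bi)=2^{m/2}\sum_{v\le w}(-1)^{\ell(w)-\ell(v)}P_{v,w}(1)\
\pi[a_{v(1)},b_1]\shu\cdots\shu\pi[a_{v(k)},b_k].
\]
Conversely, for the data of any $V$ satisfying the conditions in {\rm(1)}, the right side is the character of $L(\bi)$, where $\bi$ is its largest word.
\end{enumerate}
\end{Thm}

\begin{proof}
We begin with necessity in (1) and (3). By Lemma \ref{lem-even}, $m(V)$ and $m(W)$ are even. By \eqref{eq-chlim}, the limits of $V\circ W$ and $V\circ W^\sigma$ both have the character of $\overline V\circ\overline W$. If the latter module is irreducible, then $V\circ W$ and $V\circ W^\sigma$ are irreducible by Lemma \ref{lem-even}.

Now assume that $V\circ V$ and $V\circ V^\sigma$ are irreducible. Let $\overline V=\Lambda/u\Lambda$. Setting $v=0$ in Proposition \ref{prop-R} gives an isomorphism
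\[
\rho_1:\Lambda\circ\overline V\longrightarrow\overline V\circ\Lambda
\]
over $\K[[u]]$, of which $\Phi_{\Lambda,\overline V}$ is a nonzero scalar multiple. Let $N$ be a submodule of $\overline V$. By naturality, $\Phi_{\Lambda,\overline V}$ maps $\Lambda\circ N$ into $N\circ\Lambda$. The quotient $(\overline V/N)\circ\Lambda$ is torsion free, so $\rho_1$ does the same. Since $\rho_1$ is a nonzero scalar at $u=0$, we obtain
\[
\overline V\circ N\subseteq N\circ\overline V\quad\text{in }\overline V\circ\overline V .
\]
The summand $w=1$ of \eqref{eq-ind} gives $\overline V\boxtimes N\subseteq N\boxtimes\overline V$. Hence $N=0$ or $N=\overline V$, and $\overline V$ is irreducible.

Next, let $\overline W$ be irreducible, and assume that $V\circ W$ and $V\circ W^\sigma$ are irreducible. Proposition \ref{prop-R} similarly gives an isomorphism $\rho_2:\Lambda\circ\overline W\to\overline W\circ\Lambda$, of which $\Phi_{\Lambda,\overline W}$ is a nonzero scalar multiple. Let $N$ be a nonzero submodule of $\overline V\circ\overline W$. By Lemma \ref{lem-R}, the map $\Phi_{\Lambda,\overline V\circ\overline W}$ is a nonzero scalar multiple of $(\overline V\circ\rho_2)(\rho_1\circ\overline W)$. As before, this composite maps $\Lambda\circ N$ into $N\circ\Lambda$. Specializing at $u=0$, we get
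\begin{equation}\label{eq-sand}
\overline V\circ Y\subseteq N\circ\overline V\quad\text{in }\overline V\circ\overline W\circ\overline V,
\end{equation}
where $Y\subseteq\overline W\circ\overline V$ is the image of $N$ under the specialization of $\rho_2$. In particular, $Y\ne0$.

We finish this step as in \cite{KKKO}. Take a nonzero homogeneous element $\eta=\sum_w\tau_w\eta_w$ of $Y$, with $\eta_w\in\overline W\boxtimes\overline V$, and assume as we may that $\eta$ lies in a single word space. For homogeneous $a\in\overline V$, we have
\[
a\otimes\eta=\sum_w\pm\,\tau_w(a\otimes\eta_w),
\]
where each $w$ now acts on the last two groups of strands. These permutations are distinct minimal coset representatives for the product $(\overline V\circ\overline W)\circ\overline V$. By \eqref{eq-ind} and \eqref{eq-sand}, each $a\otimes\eta_w$ therefore lies in $N\boxtimes\overline V$. Expanding a nonzero $\eta_w$ in a homogeneous basis of its second factor, we find a nonzero homogeneous $b\in\overline W$ with $\overline V\boxtimes b\subseteq N$. As $\overline W$ is irreducible, $N$ contains $\overline V\boxtimes\overline W$, and so $N=\overline V\circ\overline W$.

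This proves (3). Taking $W=V$ shows that $\overline V$ is real, which completes (1). Part (2) follows from (1), Theorem \ref{thm-def}(2) and Lemma \ref{lem-even}. Finally, (4) follows from the same results, together with \eqref{eq-chlim}, \eqref{eq-KL} and Theorem \ref{thm-CL}.
\end{proof}

\begin{Rmk}
If $V$ is real and $V\cong V^\sigma$, then $m(V)$ is even and the conditions in (1) hold. Thus every $\sigma$-invariant real irreducible module of type $A_{2n}$ has a real irreducible limit. In characteristic zero, Droschl \cite{Dr} has recently proved that the irreducible module attached to any rigid component of Lusztig's nilpotent variety of type $A$ is real. Our theorem applies to those which are $\sigma$-invariant, whether or not they are known to be cluster monomials.
\end{Rmk}

We close with a family for which everything is explicit. Let $J=\{j_1<\dots<j_k\}$ be a subset of $\{1,\dots,2n+1\}$, and put $\lambda=(j_k-k,\dots,j_1-1)$. Give the box in row $r$ and column $c$ of $\lambda$ the letter $k+c-r$. There is an irreducible module $V_J$ whose character is the sum of the words $\ba(T)$ read from the standard tableaux $T$ of shape $\lambda$. Write $j^*=2n+2-j$.

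\begin{Cor}
Assume that $\operatorname{char}\K=0$ and $k\le n$. Suppose that no element of $\{j\mid j,j^*\in J\}$ lies between two elements of $\{j\mid j,j^*\notin J\}$, and let $h$ be the number of elements of $J$ greater than $n+1$. Then
\[
2^h\sum_T\pi(\ba(T))
\]
is the character of a real irreducible representation. Its dimension is $2^h|\lambda|!$ divided by the product of the hook lengths of $\lambda$.
\end{Cor}

\begin{proof}
By \cite{LNT}, if $|J|\le|J'|$ and no element of $J\setminus J'$ lies between two elements of $J'\setminus J$, then $V_J\circ V_{J'}$ is irreducible. In particular, $V_J$ is real. Transposing tableaux gives $V_J^\sigma\cong V_{J'}$ with $J'=\{j\mid j^*\notin J\}$, so our hypothesis makes $V_J\circ V_J^\sigma$ irreducible.

The set $J'\setminus J$ is nonempty and stable under $j\mapsto j^*$, so the hypothesis also forces $n+1\notin J$. Hence $m(V_J)=2h$, and the corollary follows from Theorem \ref{thm-main} and \eqref{eq-chlim}.
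\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} T. Arakawa and T. Suzuki, \emph{Duality between $\mathfrak{sl}_n(\mathbb C)$ and the degenerate affine Hecke algebra}, J. Algebra \textbf{209} (1998).

\bibitem{BD} J. Brundan and N. Davidson, \emph{Type C blocks of super category $\mathcal O$}, Math. Z. \textbf{293} (2019).

\bibitem{BK} J. Brundan and A. Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009).

\bibitem{CL} K. Christodoulopoulou and K.-H. Lee, \emph{Representations of spin quiver Hecke algebras for orthosymplectic Lie superalgebras}, arXiv:1509.06331.

\bibitem{Dr} J. Droschl, \emph{Socle formulas and pole orders in type A via vanishing cycles}, arXiv:2612.02107.

\bibitem{En} K. Endo, \emph{Quiver Hecke--Clifford superalgebras and R-matrices}, arXiv:2605.25721.

\bibitem{HKS} D. Hill, J. Kujawa and J. Sussan, \emph{Degenerate affine Hecke--Clifford algebras and type Q Lie superalgebras}, Math. Z. \textbf{268} (2011).

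\bibitem{HW} D. Hill and W. Wang, \emph{Categorification of quantum Kac--Moody superalgebras}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem{KKKO} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015).

\bibitem{KKO} S.-J. Kang, M. Kashiwara and S.-j. Oh, \emph{Supercategorification of quantum Kac--Moody algebras}, Adv. Math. \textbf{242} (2013); \emph{II}, Adv. Math. \textbf{265} (2014).

\bibitem{KKT} S.-J. Kang, M. Kashiwara and S. Tsuchioka, \emph{Quiver Hecke superalgebras}, J. Reine Angew. Math. \textbf{711} (2016).

\bibitem{KP} M. Kashiwara and E. Park, \emph{Affinizations and R-matrices for quiver Hecke algebras}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem{KL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009).

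\bibitem{LM} E. Lapid and A. M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. \textbf{339} (2018).

\bibitem{Lec} B. Leclerc, \emph{Dual canonical bases, quantum shuffles and $q$-characters}, Math. Z. \textbf{246} (2004).

\bibitem{LNT} B. Leclerc, M. Nazarov and J.-Y. Thibon, \emph{Induced representations of affine Hecke algebras and canonical bases of quantum groups}, Studies in Memory of Issai Schur, Progr. Math. \textbf{210}, Birkh\"auser, 2003.

\bibitem{PB} \emph{Pointed bases for infinite rank cluster algebras and monoidal categorifications}, arXiv:2612.22945.

\bibitem{Rou} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem{Suz} T. Suzuki, \emph{Rogawski's conjecture on the Jantzen filtration for the degenerate affine Hecke algebra of type A}, Represent. Theory \textbf{2} (1998).

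\bibitem{VV} M. Varagnolo and E. Vasserot, \emph{Canonical bases and KLR-algebras}, J. Reine Angew. Math. \textbf{659} (2011).

\bibitem{Wan} J. Wan, \emph{Completely splittable representations of affine Hecke--Clifford algebras}, J. Algebraic Combin. \textbf{32} (2010).

\bibitem{Web} B. Webster, \emph{Unfurling Khovanov--Lauda--Rouquier algebras}, arXiv:1603.06311.

\end{thebibliography}

\end{document}
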